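\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The wavelet variation of Hermite processes: sharp range of the Rosenblatt approximation and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet and Tudor proved that the normalized wavelet variation of the Rosenblatt process converges in law to a Rosenblatt variable. For Hermite processes of every order $q\ge2$ and every wavelet, we find the exact range in which this limit gives the upper tail with relative error tending to zero, and the correction factor at the edge of that range. The range depends on the number of vanishing moments, although the limit law does not. We also find the logarithmic asymptotics of both tails, from the scale of the limit theorem to arbitrarily large positive levels and to any fixed level above the lower end of the support. As an application we give an equivalent of the error probability of the wavelet estimator of the self-similarity index.
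\end{abstract}

\section{Introduction}

Hermite processes are the basic non-Gaussian examples of self-similar processes with stationary increments. They arise as limits of sums of long-memory sequences \cite{DM,Ta}. The process of order $q$ lives in the $q$th Wiener chaos, and the order $2$ gives the Rosenblatt process. Their index $H\in(1/2,1)$ is often estimated from the empirical variance of wavelet coefficients. Tests based on this statistic involve small tail probabilities, which a limit in law does not control. Our aim is to determine these probabilities.

Let $X$ be a Hermite process of order $q\ge2$ and index $H$, and put
$$\alpha=2(1-H)/q\in(0,1/q).$$
The mother wavelet $\psi$ is any nonzero finite signed measure on $[0,1]$ with total mass zero. It may be an integrable function or a discrete filter, such as $\delta_1-\delta_0$. If $Q$ is its number of vanishing moments, then $Q=1$ when $\int x\,\psi(dx)\ne0$ and $Q\ge2$ otherwise. For a scale $a$, a horizon $N$ and $n=[N/a]$, set
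\begin{equation}\label{V}
d(a,i)=\sqrt a\int X_{a(x+i)}\,\psi(dx),\qquad
V_N(a)=\frac1n\sum_{i=0}^{n-1}\Big(\frac{d(a,i)^2}{\E\, d(a,i)^2}-1\Big).
\end{equation}
The law of $V_N(a)$ depends on $(N,a)$ only through the number $n$ of coefficients. We write $V_n$ for it and let $n\to\infty$.

The main theorem of Bardet and Tudor \cite[Theorem 3]{BT} states that, for $q=2$ and whatever the value of $Q$,
\begin{equation}\label{BT}
F_n:=n^{\alpha}V_n/p_1\longrightarrow R\quad\mbox{in law},
\end{equation}
where $R$ is a Rosenblatt variable and $p_1$ is an explicit constant. Similar limits hold for quadratic variations and longer filters \cite{TV,CTV1}, for Hermite processes of any order \cite{CTV2}, and for Hermite polynomials of Gaussian sequences \cite{CRTT}. Assaad \cite{As} recently treated rough generalized Hermite processes, with a polynomial rate in Malliavin--Sobolev norms. Gaussian limits can be restored by keeping a sparse set of coefficients \cite{AT,LT}. All these results concern typical fluctuations. Deviation bounds are known for the quadratic variation of fractional Brownian motion \cite{BNP,ST}, which is a Gaussian quadratic form. We know of no sharp tail estimate for $q\ge2$. In that case $V_n$ is a polynomial of degree $2q$ without exponential moments.

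We prove three results, for all $q\ge 2$, $H$ and $\psi$. The first is a sharp form of (\ref{BT}). Put
\begin{equation}\label{bn}
b_n=\sqrt n\ \mbox{ if $q=2$ and $Q\ge2$},\qquad b_n=n^{\alpha/2}\ \mbox{ otherwise}.
\end{equation}
Theorem \ref{cramer} gives an explicit $\kappa>0$ such that, uniformly for $0\le x=O(b_n)$,
$$\P(F_n>x)=\P(R>x)\,e^{\kappa x^2/b_n^2}\,(1+o(1)).$$
So {\em the Rosenblatt approximation has vanishing relative error on $(-\infty,x_n]$ if and only if $x_n=o(b_n)$}. For the Rosenblatt process, a second vanishing moment enlarges this range from $n^{(1-H)/2}$ to $n^{1/2}$.

The other two results give the exponential order of both tails. If $n^\alpha y_n\to\infty$, then (Theorems \ref{upper} and \ref{lower})
$$-\log\P(V_n>y_n)\sim\min\big\{n^\alpha\Lambda^{-1}(y_n),\,(ny_n/M)^{1/q}\big\},\qquad
-\log\P(V_n<-y_n)\sim n\,\mathcal I(y_n).$$
In the second formula we assume $\limsup y_n<1$; recall that $V_n\ge-1$. The function $\Lambda$ and the constant $M$ are given by variational problems. The function $\mathcal I$ is finite and convex, and we find its exact behavior at $0$. We do not compute $\mathcal I$ away from $0$. Nor do we obtain an equivalent of the probability itself for $x\to-\infty$ or beyond $x=O(b_n)$.

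The proofs rest on an expansion of $V_n$ under a shift of the noise, uniformly in the shift. To pass from shifts to probabilities we use Gaussian isoperimetry, as Borell and Ledoux did for a fixed chaos \cite{Bo,Le} and as in \cite{Au}. Conditioning on the leading eigendirection goes back to Zolotarev \cite{Zo}. The use of the Bou\'e--Dupuis formula for Wick polynomials is borrowed from \cite{BG}. A competition between spread-out and localized optimal paths, like the one in the minimum above, has been studied in physics for powers of Gaussian processes \cite{Me,Ph}.

The paper is arranged as follows. Section \ref{prel} collects the tools, and Section \ref{chaos} expands the shifted statistic. Section \ref{secC} proves the sharp form of (\ref{BT}). Sections \ref{secU} and \ref{secL} treat the upper and lower tails. Section \ref{appl} deals with the estimation of $H$.

\section{Preliminaries}\label{prel}

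\subsection{Shifts of multiple Wiener--It\^o integrals}

Let $W$ be an isonormal process on $L^2(\R)$, with multiple integrals $I_k$ and Malliavin derivative $D$; see \cite{Nu,NP}. The symbol $\|\cdot\|$ is the norm of $L^2(\R^k)$. A {\em polynomial} is a finite sum of multiple integrals. For a polynomial $F$ and $g\in L^2(\R)$ put
$$T_gF=\sum_{j\ge0}\frac1{j!}\langle D^jF,g^{\otimes j}\rangle .$$
This is a version of $F(W+g)$ which is continuous in $g$. Hence identities such as $T_g(FG)=T_gF\,T_gG$ hold almost surely for all $g$ at once. By hypercontractivity, for $F$ of degree at most $k$ and all $p$,
\begin{equation}\label{hyp}
\big(\E\sup_{\|g\|\le r}|T_gF|^p\big)^{1/p}\le \Big(\E\Big(\sum_{j} r^j\|D^jF\|\Big)^p\Big)^{1/p}\le C_{k,p}(1+r)^k(\E F^2)^{1/2}.
\end{equation}

\begin{lemma}\label{iso}
Let $\mathbf F$ be a vector of $k$ polynomials and let $\mathcal A\subset\R^k$ be closed.

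(a) If $\P(T_g\mathbf F\in\mathcal A\mbox{ for all }\|g\|\le r)>1/2$, then $\P(\mathbf F\notin\mathcal A)\le e^{-r^2/2}$.

(b) If $\P(T_g\mathbf F\notin\mathcal A)\ge1/2$ for some $g$, then $\P(\mathbf F\notin\mathcal A)\ge\P(\mathcal N(0,1)>\|g\|)$.
\end{lemma}
\begin{proof}
In finite dimension, (a) is the Gaussian isoperimetric inequality \cite{Bo}. In general, condition $\mathbf F$ on the first $l$ coordinates of $W$ in an orthonormal basis. By (\ref{hyp}), for large $l$ the resulting vector satisfies the hypothesis with the closed $\eps$-neighborhood of $\mathcal A$. Let $l\to\infty$ and then $\eps\to0$. Part (b) follows from the Cameron--Martin formula and the Neyman--Pearson lemma.
\end{proof}

Let $\mathcal F_t$ be generated by the noise on $(-\infty,t]$. A {\em drift} is an adapted process $\xi$ with $\E\|\xi\|^2<\infty$. We shall use the Bou\'e--Dupuis formula \cite{BD}, in the form of \cite{HW}: if $f\ge0$ is Borel and $\E f(\mathbf F)<\infty$, then
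\begin{equation}\label{BD}
-\log\E e^{-f(\mathbf F)}=\inf_{\xi}\E\big[f(T_\xi\mathbf F)+\tfrac12\|\xi\|^2\big].
\end{equation}
A deterministic time change reduces our time axis to that of \cite{HW}. The identity $\mathbf F(W+\xi)=T_\xi\mathbf F$ follows from the approximation above, because the law of $W+\xi$ is absolutely continuous.

\subsection{The Hermite process and a fractional integral}

Let $e_u(y)=c\,(u-y)_+^{-(1+\alpha)/2}$, with $c$ chosen so that $\int e_ue_v=|u-v|^{-\alpha}$. For $\varphi$ bounded with bounded support and $0\le k\le q$, put
$$J_k(\varphi)=I_k\Big(\int\varphi(u)\,e_u^{\otimes k}\,du\Big),\qquad\mbox{so that}\quad J_0(\varphi)=\int\varphi .$$
Up to a constant, $X_t=J_q(\1_{[0,t]})$. The operator $Kg(u)=\int e_u\,g$ is a fractional integral of order $(1-\alpha)/2$. It is a Fourier multiplier of squared modulus $c_\alpha|\omega|^{\alpha-1}$, where $c_\alpha=2\Gamma(1-\alpha)\sin(\pi\alpha/2)$. We have $T_gJ_k(\varphi)=\sum_j\binom kjJ_{k-j}(\varphi\,(Kg)^j)$. In particular, {\em $T_gJ_k(\varphi)$ depends on $g$ only through the restriction of $Kg$ to the support of $\varphi$}. The isometry $g\mapsto n^{-1/2}g(\cdot/n)$ turns $Kg$ into $n^{-\alpha/2}Kg(\cdot/n)$.

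For an interval $E$ put
$$m_E(g)=\frac1{|E|}\int_EKg,\qquad w_E(g)^2=\iint_{E^2}|Kg(u)-Kg(v)|^2|u-v|^{\alpha-2}\,du\,dv .$$
Write $E_i=[i,i+1]$, $m_i=m_{E_i}$ and $w_i=w_{E_i}$. We use the following standard facts \cite{SKM,DPV}.
\begin{itemize}
\item[(K1)] (Sobolev and Hardy.) $\|Kg\|_{L^{2/\alpha}}\le C\|g\|$, and $\int Kg(u)^2|u-u_0|^{\alpha-1}du\le C\|g\|^2$ for all $u_0$.
\item[(K2)] $\|g\|^2$ is a constant multiple of $w_\R(g)^2$. Every $h\in L^2$ for which this double integral is finite equals $Kg$ for some $g$. Marchaud's formula expresses $g$ on $(-\infty,t]$ in terms of $h$ on $(-\infty,t]$.
\item[(K3)] (Poincar\'e, extension and scaling.) For bounded $E$ we have $\int_E(Kg-m_E)^2\le|E|^{1-\alpha}w_E^2$. There are $g_E$ and $\iota_E$ with $Kg=m_E+Kg_E$ and $K\iota_E=1$ on $E$, such that $\|g_E\|\le Cw_E(g)$ and $\|\iota_E\|\le C|E|^{\alpha/2}$.
\item[(K4)] $\sum_iw_i(g)^2\le C\int|\hat g(\omega)|^2\min(1,|\omega|^{1+\alpha})\,d\omega$. This follows from Plancherel's formula, since only $|u-v|\le1$ occurs.
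\end{itemize}

The Rosenblatt variable is $R=J_2(\1_{[0,1]})$, and $R_n=n^{\alpha-1}J_2(\1_{[0,n]})$ has the same law. Let $\lambda=\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the kernel $|u-v|^{-\alpha}$ on $L^2(0,1)$. Then
$$R_n=\sum_k\lambda_k(Z_k^2-1),\qquad Z_k=W(g_{n,k}),$$
for an orthonormal family $(g_{n,k})_k$, and $\lambda_k\sim c_\alpha(\pi k)^{\alpha-1}$ \cite[Theorem 3.2]{VT}. Since the kernel is positive, $\lambda>\lambda_2$. Let $\phi$ be the first normalized eigenfunction; it is continuous on $[0,1]$. The vector $g_n=g_{n,1}$ is the rescaling of $\lambda^{-1/2}\int_0^1\phi(u)e_u\,du$. With $\phi_i=n\int_{i/n}^{(i+1)/n}\phi$, we get
\begin{equation}\label{gn}
m_i(g_n)=\lambda^{1/2}n^{-\alpha/2}\phi_i\quad(0\le i<n),\qquad
\sum_iw_i(g_n)^2\le C\int|\hat g_n|^2|\omega|^{1-\alpha}d\omega\le Cn^{\alpha-1}.
\end{equation}

\section{Chaos expansion of the shifted wavelet variation}\label{chaos}

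\subsection{The wavelet coefficients}

Let $\Psi(u)=\psi((u,1])\1_{[0,1]}(u)$ and $\Psi_i=\Psi(\cdot-i)$. Note that $\int\Psi=\int x\,\psi(dx)$. Put
$$\gamma_k=\iint\Psi(u)\Psi(v)|u-v|^{-k\alpha}\,du\,dv,$$
which is positive for $1\le k\le q$, and normalize $\psi$ so that $q!\gamma_q=1$. By self-similarity we may take $a=1$. Then
$$V_n=S_n/n,\qquad S_n=\sum_{i<n}(d_i^2-1),\qquad d_i=J_q(\Psi_i),$$
where sums over $i<n$ start at $0$. A shift for which $Kg$ equals a constant $m$ on $E_i$ turns $d_i$ into
$$P_i(m)=\sum_{j=0}^q\binom qjm^jJ_{q-j}(\Psi_i).$$
The degree of $P_i$ is $\bar q=q$ if $Q=1$ and $\bar q=q-1$ if $Q\ge2$. Thus the first case of (\ref{bn}) is the case $\bar q=1$. Define the even convex polynomial
\begin{equation}\label{Pi}
\Pi(m)=\E P_i(m)^2-1=\sum_{k=1}^{\bar q}p_km^{2k},\qquad p_k=\binom qk^2(q-k)!\,\gamma_{q-k}>0 .
\end{equation}
This defines the constant $p_1$ in (\ref{BT}). We put $U_n=F_n-R_n$.

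\begin{lemma}\label{cell}
Let $\rho_i=T_gd_i-P_i(m_i)$ and $B_i(g)=\int\Psi_i(Kg)^q$. There are identically distributed variables $Y_i\ge1$, with all moments finite, such that for all $g$
\begin{gather*}
|P_i(m_i)|\le Y_i(1+|m_i|)^{\bar q},\qquad |\rho_i|\le Y_iw_i(1+|m_i|+w_i)^{q-1},\\
\big|T_gJ_2(\1_{E_i})-J_2(\1_{E_i})-2m_iJ_1(\1_{E_i})-m_i^2\big|\le Y_iw_i(1+|m_i|+w_i).
\end{gather*}
If $Q\ge2$, then also $|B_i|\le Cw_i(|m_i|+w_i)^{q-1}$ and $|\rho_i-B_i|\le Y_iw_i(1+|m_i|+w_i)^{q-2}$.
\end{lemma}
\begin{proof}
By (K3),
\begin{equation}\label{loc}
T_gd_i=\sum_{j=0}^q\binom qjm_i^j\,T_{g_{E_i}}J_{q-j}(\Psi_i),\qquad\|g_{E_i}\|\le Cw_i .
\end{equation}
Let $Y_i$ be a large multiple of $1+\sum_{0\le l\le k\le q}(\|D^lJ_k(\Psi_i)\|+\|D^lJ_k(\1_{E_i})\|)$, and expand $T_{g_{E_i}}$. The terms without derivative give $P_i(m_i)$. A term with $l\ge1$ derivatives is at most a constant times $Y_i|m_i|^jw_i^l$, with $j+l\le q$. The terms with $j+l=q$ are deterministic, and when $Q\ge2$ they add up to $B_i$. The variable $J_2(\1_{E_i})$ is treated in the same way.
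\end{proof}

We now fix some conventions. The letter $\eta$ denotes a small positive constant, which may decrease from line to line. The letter $\Theta$ denotes nonnegative random variables which {\em do not depend on the shift} and whose moments of every order are bounded uniformly in $n$. For a sequence indexed by $i<n$, or a function on $[0,n]$, we write $\|\cdot\|_p$ for the usual norm and $|\cdot|_p=n^{-1/p}\|\cdot\|_p$. When $\|g\|\le r$ we put
$$\mu=rn^{-\alpha/2}.$$
Use (K1), (K2), H\"older's inequality and $2q<2/\alpha$. For every $\eps>0$, every $k$ and $0\le j\le2q$, they give
\begin{equation}\label{basic}
\|w\|_2+\|m\|_{2/\alpha}\le Cr,\qquad\frac1n\sum_{i<n}Y_i^k|m_i|^j\le\Theta\mu^j,\qquad\max_{i<n}Y_i\le\Theta n^\eps .
\end{equation}
Hence, for $r\ge1$, the sequences $P=(P_i(m_i))$ and $\rho=(\rho_i)$ satisfy
\begin{equation}\label{Prho}
\|P\|_2\le\Theta\sqrt n\,(1+\mu)^{\bar q},\qquad\|\rho\|_2\le\Theta n^\eps r^q .
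\end{equation}
Finally, interpolating $L^{2q}$ between $L^2$ and $L^{2/\alpha}$ shows that, for $1\le j\le2q$,
\begin{equation}\label{interp}
|h_1|_{2/\alpha}+|h_2|_{2/\alpha}\le C\mu,\quad|h_1-h_2|_2\le C\mu n^{-1/8}\quad\Longrightarrow\quad|h_1^j-h_2^j|_1\le C\mu^jn^{-\eta}.
\end{equation}

\subsection{The sum of their squares}

Write $P_i(m)^2=\sum_j\zeta_{i,j}m^j$. By the product formula, $\zeta_{i,j}-\E\zeta_{i,j}$ is a finite sum of terms
\begin{equation}\label{form}
I_\nu\Big(\int e_{i+u_1}\otimes\dots\otimes e_{i+u_\nu}\,\vartheta(du)\Big),
\end{equation}
where $\nu\ge1$ has the parity of $j$ and $\vartheta$ is a finite signed measure on $[0,1]^\nu$. These terms remain square integrable when $\Psi$ is replaced by $|\Psi|$. Define
$$\bar\zeta_{i,0}=\zeta_{i,0}-1-p_1J_2(\1_{E_i}),\qquad\bar\zeta_{i,1}=\zeta_{i,1}-2p_1J_1(\1_{E_i}),\qquad\bar\zeta_{i,j}=\zeta_{i,j}-\E\zeta_{i,j}\quad(j\ge2).$$

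\begin{lemma}\label{cov}
The covariance at lag $i$ of a sequence (\ref{form}) is $O(|i|^{-\nu\alpha})$. It is $O(|i|^{-1-\nu\alpha})$ if $\vartheta$ has total mass zero. For $j\le3$,
$$|\Cov(\bar\zeta_{0,j},\bar\zeta_{i,j})|\le C(1+|i|)^{-(4-j)\alpha}+C(1+|i|)^{-1-\alpha},$$
and the first term can be omitted if $\bar q=1$. In particular $\E U_n^2\le Cn^{-\eta}$.
\end{lemma}
\begin{proof}
For $|i|\ge2$, the covariance is the integral against $\vartheta\otimes\vartheta$ of a function equal to $\nu!\,|i|^{-\nu\alpha}(1+O(1/|i|))$. This proves the first two claims.

The second-chaos part of $\zeta_{i,0}=J_q(\Psi_i)^2$ has mass $q^2(q-1)!\gamma_{q-1}=p_1$. The first-chaos part of $\zeta_{i,1}=2qJ_q(\Psi_i)J_{q-1}(\Psi_i)$ has mass $2q\,q!\,\gamma_{q-1}=2p_1$. So the corresponding parts of $\bar\zeta_{i,0}$ and $\bar\zeta_{i,1}$ have mass zero. All other parts of $\bar\zeta_{i,j}$ have order $\nu\ge4-j$. If $\bar q=1$, their masses are multiples of $\gamma_0=0$. Finally, $p_1U_n=n^{\alpha-1}\sum_{i<n}\bar\zeta_{i,0}$, which has variance $O(n^{-2\alpha}+n^{2\alpha-1}\log n)$.
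\end{proof}

The last assertion contains (\ref{BT}) for every $q$. Below we use that $m_i(g)=\langle f_i,g\rangle$ with $f_i=\int_{E_i}e_u\,du$, and that $\langle f_i,f_{i'}\rangle\le C(1+|i-i'|)^{-\alpha}$.

\begin{prop}\label{poly}
For all $r\ge1$, $\|g\|\le r$ and $1\le j\le2q$,
\begin{gather}
\Big|\sum_{i<n}m_i^j(\zeta_{i,j}-\E\zeta_{i,j})\Big|\le\Theta n^{1-\eta}\mu^j,\label{lln}\\
\Big|\sum_{i<n}(P_i(m_i)^2-1)-\int_0^n\Pi(Kg)\Big|\le\Theta\,(r^{-1}+n^{-\eta})\,n\,\Pi(\mu).\label{mean}
\end{gather}
\end{prop}
\begin{proof}
Cut $[0,n]$ into intervals with integer endpoints and lengths of order $\sqrt n$. Let $\bar m_i$ be the mean of $Kg$ on the interval that contains $E_i$. By (K2) and (K3), $|m-\bar m|_2^2\le C\mu^2n^{-(1-\alpha)/2}$, so (\ref{interp}) applies. Since $\max_{i<n}|\zeta_{i,j}|\le\Theta n^\eps$, we may replace $m$ by $\bar m$ in (\ref{lln}). The averages of $\zeta_{i,j}-\E\zeta_{i,j}$ over these intervals have variance $O(n^{-\alpha/2})$. By hypercontractivity, their maximum modulus is at most $\Theta n^{-\alpha/5}$. As $|\bar m^j|_1\le C\mu^j$, this proves (\ref{lln}).

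For (\ref{mean}), note that $\sum_i(\zeta_{i,0}-1)$ and $\|\sum_i\zeta_{i,1}f_i\|$ have second moments $O(n^{2-2\alpha})$. So the terms $j=0,1$ contribute at most $\Theta rn^{1-\alpha}=\Theta n\mu^2/r$. For $2\le j\le2\bar q$ use (\ref{lln}) and $\mu^j\le C\Pi(\mu)$. Lastly, (K3) and (\ref{interp}) allow us to replace $\sum_i\Pi(m_i)$ by $\int_0^n\Pi(Kg)$.
\end{proof}

\section{A Cram\'er-type form of the noncentral limit theorem}\label{secC}

\subsection{Behavior of the remainder $U_n$}

A large value of $R_n$ comes from a large value of $Z=Z_1=W(g_n)$. We therefore study $U_n$ near the line spanned by $g_n$. Put $\chi_i=J_1(\Psi_i)$. For $G=tg_n+g$, define
$$L_n(t,g)=\frac{\lambda t^2}n\sum_{i<n}\phi_i^2\Big(\frac{\chi_i^2}{\gamma_1}-1\Big)\ \mbox{ if }\bar q=1,\qquad
L_n(t,g)=\frac{n^{\alpha-1}}{p_1}\sum_{i<n}\sum_{k\ge2}p_k\,m_i(G)^{2k}\ \mbox{ if }\bar q\ge2 .$$

\begin{prop}\label{rem}
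Fix $A\ge1$. For all $t^2\le Ab_n$, $1\le r^2\le Ab_n$ and $\|g\|\le r$,
$$|T_GU_n-L_n(t,g)|\le\Theta\,(\|g\|+n^{-\eta}r^2),\qquad|L_n(t,g)|\le\Theta .$$
\end{prop}
\begin{proof}
Here $m_i$ and $w_i$ refer to $G$. We put $\mu=(|t|+r)n^{-\alpha/2}$ and $\tau=|t|n^{-\alpha/2}$. By (\ref{gn}) and $|t|\le Cn^{1/4}$,
$$\|w\|_2\le C(\|g\|+n^{-\eta})\le Cr,\qquad\|m\|_\infty\le C(\tau+r).$$
Lemma \ref{cell} gives
\begin{gather*}
p_1n^{1-\alpha}T_GU_n=\sum_j\sum_{i<n}m_i^j\bar\zeta_{i,j}+\sum_{i<n}\big(\Pi(m_i)-p_1m_i^2\big)+\mathcal R,\\
|\mathcal R|\le C\sum_{i<n}Y_i^2\Big[w_i(1+|m_i|)^{\bar q}(1+|m_i|+w_i)^{q-1}+w_i^2(1+|m_i|+w_i)^{2q-2}\Big].
\end{gather*}
For $j\le3$, expand $m_i^j=(t\,m_i(g_n)+m_i(g))^j$. After multiplication by $n^{\alpha-1}$, this produces terms $\Upsilon_{k,l}$, with $k+l=j$, such that
\begin{equation}\label{ups}
|\Upsilon_{k,l}|\le Cn^{\alpha-1}|t|^kr^l\,\Big\|\sum_{i<n}m_i(g_n)^k\,\bar\zeta_{i,j}\,f_i^{\otimes l}\Big\| .
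\end{equation}
The second moment of the last norm is estimated by Lemma \ref{cov} and (\ref{gn}).

\smallskip\noindent{\em The case $\bar q=1$.} Here $q=2$, $\mu\le Cn^{1/4-\alpha/2}$, and only $j\le2$ occurs. The bracket in $\mathcal R$ is at most $C[w_i(1+m_i^2)+w_i^2(1+|m_i|+w_i)^2]$. By the Cauchy--Schwarz inequality and (\ref{basic}),
$$n^{\alpha-1}|\mathcal R|\le\Theta n^{\alpha-1/2}\big[(1+\mu^2)\|w\|_2+n^\eps r^2\big]\le\Theta(\|g\|+n^{-\eta}r^2).$$
The covariances are summable, so (\ref{ups}) gives $|\Upsilon_{k,l}|\le\Theta n^{\alpha-1/2}\tau^kr^l$. This is at most $\Theta n^{-\eta}r^2$ for $k\le1$, and at most $\Theta$ for $k=2$. Finally $\Upsilon_{2,0}=p_1L_n$, because $\bar\zeta_{i,2}=4\chi_i^2-p_1$ and $p_1=4\gamma_1$.

\smallskip\noindent{\em The case $\bar q\ge2$.} Now $|t|+r\le Cn^{\alpha/4}$ and $\mu\le Cn^{-\alpha/4}$. Hence $|L_n|\le Cn^\alpha\mu^4\le C$. By (\ref{basic}),
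$$|\mathcal R|\le\Theta(\sqrt n\,r^q+n^\eps r^{2q})\le\Theta\sqrt n\,r^q,$$
and $n^{\alpha-1/2}r^{q-2}\le Cn^{(q\alpha-1)/2}$. So $n^{\alpha-1}|\mathcal R|\le\Theta n^{-\eta}r^2$. Since $4-j+l=4-k$, the bound (\ref{ups}) gives
$$|\Upsilon_{k,l}|\le\Theta\big(|t|^kr^ln^{-\alpha}+\tau^kr^ln^{\alpha-1/2}\log n\big).$$
For $l\le2$ this is at most $\Theta n^{-\eta}r^2$. The other terms are covered by (\ref{lln}). It gives $|\Upsilon_{0,3}|\le\Theta n^{-\eta-\alpha/2}r^3\le\Theta n^{-\eta}r^2$, and it bounds the terms with $j\ge4$ by $\Theta n^{\alpha-\eta}\mu^j\le\Theta n^{-\eta}$.
\end{proof}

\subsection{The range of the Rosenblatt approximation}

If $Q\ge2$, the correlations $\varrho_k=\E\chi_0\chi_k/\gamma_1$ are summable by Lemma \ref{cov}. Define
$$\kappa=\frac1{4\lambda^2}\sum_{k\in\mathbb Z}\varrho_k^2\int_0^1\phi^4\ \mbox{ if }\bar q=1,\qquad
\kappa=\frac{p_2}{2\lambda p_1}\int_0^1\phi^4\ \mbox{ if }\bar q\ge2 .$$
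We can now state our main result.

\begin{theorem}\label{cramer}
Let $X$ be a Hermite process of order $q\ge2$ and index $H\in(1/2,1)$. Let $F_n$ and $b_n$ be given by (\ref{BT}) and (\ref{bn}). For every $A>0$,
$$\sup_{x\le Ab_n}\Big|\frac{\P(F_n>x)}{\P(R>x)}\,e^{-\kappa x_+^2/b_n^2}-1\Big|\longrightarrow0 .$$
Consequently, for $x_n>0$, the ratio $\P(F_n>x)/\P(R>x)$ tends to $1$ uniformly on $(-\infty,x_n]$ if and only if $x_n=o(b_n)$.
\end{theorem}
\begin{proof}
The second assertion follows from the first, since $\kappa>0$. For the first, we argue along subsequences. If $x=x_n$ is bounded above, use $U_n\to0$ and the continuity of the law of $R$. So assume that $x\to\infty$ and $x/b_n\to y\in[0,A]$.

Write $R_n=\lambda(Z^2-1)+R_n'$. The variable $R_n'$ is independent of $Z$. Its law does not depend on $n$, and it has exponential moments of every order in $(0,1/(2\lambda_2))$. The polynomial $U_n^t=T_{(t-Z)g_n}U_n$ is obtained from $U_n$ by replacing $Z$ with $t$, and it is also independent of $Z$. We prove two properties.

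\smallskip\noindent{\em (i) For all $\theta,A'>0$ there is $C$ such that, for large $n$, $\P(|U_n^t|>z)\le Ce^{-\theta z}$ whenever $t^2,z\le A'b_n$.}

We have $T_gU_n^t=T_{tg_n+g'}U_n$ with $\|g'\|\le\|g\|+|Z|$. Fix $A''$. By Proposition \ref{rem}, for $t^2\le A''b_n$ and $1\le r^2\le A''b_n$, the bound
$$\sup_{\|g\|\le r}|T_gU_n^t|\le C(r+n^{-\eta}r^2)$$
holds with probability at least $3/4$. Lemma \ref{iso}(a) with $r^2=2\theta z$ gives (i).

\smallskip\noindent{\em (ii) If $\lambda t_n^2=x+O(1)$, then $(R_n',U_n^{t_n})$ converges in law to a pair $(R',U)$ of independent variables, and $\E e^{U/2\lambda}=e^{\kappa y^2}$.}

By Proposition \ref{rem} with $g=0$, we have $U_n^{t_n}-L_n(t_n-Z,0)\to0$ in probability. Also $\lambda(t_n-Z)^2/b_n\to y$. If $\bar q\ge2$, then (\ref{gn}) shows that the limit is the constant $U=y^2(p_2/p_1)\int\phi^4$.

If $\bar q=1$, consider the double integral $n^{-1/2}\sum_i\phi_i^2(\chi_i^2/\gamma_1-1)$. Its variance tends to $\varsigma^2=2\sum_k\varrho_k^2\int\phi^4$. Its kernel has operator norm $O(n^{-1/2})$, because $(\varrho_k)$ is summable. By the fourth moment theorem and its multivariate form \cite[Theorems 5.2.7 and 6.2.3]{NP}, it is asymptotically Gaussian and independent of any fixed number of the $Z_k$. Truncating the series $R_n'$ gives (ii) with $U\sim\mathcal N(0,y^2\varsigma^2)$.

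\smallskip
Let $\varpi(v)=(2\pi\lambda(v+\lambda))^{-1/2}e^{-(v+\lambda)/2\lambda}$ be the density of $\lambda(Z^2-1)$, and let $t(z)^2=1+(x-z)/\lambda$. Since $F_n$ is even in $W$, conditioning on $Z$ gives
$$\frac{\P(F_n>x)}{\varpi(x)}=\int_{-\infty}^{x+\lambda}\Big(\frac{x+\lambda}{x+\lambda-z}\Big)^{1/2}e^{z/2\lambda}\;\P\big(R_n'+U_n^{t(z)}>z\big)\,dz .$$
By (i) and $\lambda_2<\lambda$, there is $\delta>0$ such that the probability in the integral is at most $Ce^{-z/2\lambda-\delta z}$ for $0\le z\le x+\lambda$. So the part $z\ge x/2$ is $O(xe^{-\delta x/2})$, and dominated convergence applies to the rest. By (ii), the integral tends to
$$\int_\R e^{z/2\lambda}\,\P(R'+U>z)\,dz=2\lambda\,\E e^{R'/2\lambda}\;e^{\kappa y^2}.$$
The same computation with $U_n=0$ gives $\P(R>x)\sim2\lambda\,\varpi(x)\,\E e^{R'/2\lambda}$, which completes the proof.
\end{proof}

\begin{remark}\rm
For the Rosenblatt process with $Q\ge2$, we have $n^{1-H}=o(b_n)$. The theorem then covers every fixed level $y>0$:
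$$\P(V_n>y)\sim\P(R>n^{1-H}y/p_1)\sim C\,(n^{1-H}y)^{-1/2}\exp\big(-n^{1-H}y/(2\lambda p_1)\big).$$
For $Q=1$, the next section shows that even the exponent in this formula is wrong.
\end{remark}

\section{The upper tail}\label{secU}

Put
$$\Lambda(s)=\sup_{\|g\|^2\le2s}\int_0^1\Pi(Kg),\qquad M=\sup_{\|g\|^2\le2}\ \sum_{i\in\mathbb Z}B_i(g)^2\ \mbox{ if }Q\ge2,\qquad M=0\ \mbox{ if }Q=1 .$$
The function $\Lambda$ is a supremum of polynomials in $s$ with nonnegative coefficients and no constant term. So it is convex and increasing, with $\Lambda(0)=0$. By (K1) and (K3), $\Lambda(s)\asymp\Pi(\sqrt s)$. For $Q\ge2$ we have $M<\infty$ by Lemma \ref{cell}. Also $M>0$, since $Kg$ can be any smooth function on $[0,1]$. Let
$$\Xi_n(s)=\max\{n\Lambda(sn^{-\alpha}),\,Ms^q\}.$$
Finally, put $\mathcal B(g)=\sum_{i<n}B_i(g)^2$ if $Q\ge2$, and $\mathcal B=0$ if $Q=1$.

\begin{prop}\label{big}
For all $r\ge1$ and $\|g\|\le r$, with $s=r^2/2$,
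\begin{equation}\label{exp}
\Big|T_gS_n-\int_0^n\Pi(Kg)-\mathcal B(g)\Big|\le\Theta\,(r^{-1}+n^{-\eta})\,\Xi_n(s).
\end{equation}
Moreover, uniformly in $r$,
\begin{equation}\label{max}
\sup_{\|g\|\le r}\Big(\int_0^n\Pi(Kg)+\mathcal B(g)\Big)=(1+o(1))\,\Xi_n(s).
\end{equation}
\end{prop}
\begin{proof}
Note that $\Xi_n(s)\asymp n\Pi(\mu)+Mr^{2q}$. In view of (\ref{mean}), to prove (\ref{exp}) we must bound $2\langle P,\rho\rangle+\|\rho\|_2^2-\mathcal B$. We have $r^q=\mu^qn^{q\alpha/2}$ and $q\alpha<1$. If $\mu\le1$ or $Q=1$, then (\ref{Prho}) shows that each of the three terms is at most $\Theta n^{1-\eta}\Pi(\mu)$.

Now let $\mu\ge1$ and $Q\ge2$. By Lemma \ref{cell}, $\|B\|_2\le Cr^q$ and
$$\|\rho-B\|_2\le\Theta n^\eps r^{q-1}\le\Theta n^{1/2-\eta}\mu^{q-1}.$$
It remains to bound $\langle P,B\rangle$. Take $1/p=(1-\alpha)/2$, so that $(q-1)p<2/\alpha$. H\"older's inequality gives
$$|\langle P,B\rangle|\le\Theta n^\eps r^{q-2}\,\|w\|_2\,\big\||m|+w\big\|_{2/\alpha}\,\big\|(1+|m|)^{q-1}\big\|_p\le\Theta n^{\eps-\alpha/2}\,r^q\sqrt n\,\mu^{q-1}.$$
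Since $r^q\sqrt n\,\mu^{q-1}\le C\Xi_n(s)$, this proves (\ref{exp}).

By scaling, the supremum of the integral alone is $n\Lambda(sn^{-\alpha})$. Translating a near-maximizer for $M$ into $[0,n]$ shows that the supremum of $\mathcal B$ alone is $(M-o(1))s^q$. This gives the lower bound in (\ref{max}), and all of (\ref{max}) when $Q=1$.

For $Q\ge2$, split $g=g'+g''$ into the frequencies below and above $n^{-1/2}$. Then
$$|Kg''|_2^2\le C\mu^2n^{-(1-\alpha)/2},\qquad\|Kg'\|_\infty+\|w(g')\|_2\le Crn^{-\alpha/4},$$
where we used (K4). By (\ref{interp}), replacing $g$ with $g'$ changes the integral by $O(n^{1-\eta}\Pi(\mu))$. Next,
$$B_i=\sum_{l\ge1}\binom qlm_i^{q-l}\int\Psi_i\,(Kg-m_i)^l,$$
and $\|Kg-m_i\|_{L^q(E_i)}\le Cw_i$ by (K1) and (K3). Hence
$$|B_i(g)-B_i(g'')|\le C\big(r^{q-1}w_i(g')+r^{q-2}|m_i(g')|\,w_i(g'')\big).$$
So replacing $g$ with $g''$ changes $\mathcal B$ by $O(n^{-\alpha/4}r^{2q})$. The numbers $s'=\|g'\|^2/2$ and $s''=\|g''\|^2/2$ have sum at most $s$. By convexity, $n\Lambda(s'n^{-\alpha})+M(s'')^q\le\Xi_n(s)$.
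\end{proof}

\begin{theorem}\label{upper}
Let $X$ be a Hermite process of order $q\ge2$. For every sequence $(y_n)$ with $n^\alpha y_n\to\infty$,
$$-\log\P(V_n>y_n)\sim\min\big\{n^\alpha\Lambda^{-1}(y_n),\ (ny_n/M)^{1/q}\big\},$$
where the second term is $+\infty$ if $Q=1$.
\end{theorem}
\begin{proof}
The right-hand side is the solution $s_n$ of $\Xi_n(s_n)=ny_n$, and $s_n\to\infty$. Fix $\delta\in(0,1)$. By convexity, $\Xi_n((1-\delta)s_n)\le(1-\delta)ny_n$ and $\Xi_n((1+\delta)s_n)\ge(1+\delta)ny_n$.

By Proposition \ref{big}, with probability tending to $1$ we have $T_gS_n\le ny_n$ for all $\|g\|^2\le2(1-\delta)s_n$. Likewise, there is a deterministic $g$ with $\|g\|^2\le2(1+\delta)s_n$ such that $T_gS_n>ny_n$ with probability tending to $1$. Apply the two parts of Lemma \ref{iso} and let $\delta\to0$.
\end{proof}

\begin{remark}\rm
If $\bar q=1$, then $\Lambda(s)=2\lambda p_1s$. So, as $x\to\infty$,
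$$-\log\P(F_n>x)\sim\min\big\{x/(2\lambda),\,(p_1n^Hx/M)^{1/2}\big\}.$$
The Rosenblatt tail then has the right exponent up to $x=4\lambda^2p_1n^H/M$ and no further. If $\bar q\ge2$, then $\Lambda(s)/s$ increases strictly from $2\lambda p_1$, and the exponent is right only for $x=o(n^\alpha)$. For $Q\ge2$, the second term of the minimum takes over at levels $y_n$ of order $n^{(q-1)(2H-1)}$.
\end{remark}

\section{The lower tail}\label{secL}

\subsection{Moderate levels}

The asymptotics of $\lambda_k$ and a comparison with an integral give, as $\theta\to\infty$,
$$\mathcal L(\theta):=\log\E e^{-\theta R}=\frac12\sum_k\big(2\theta\lambda_k-\log(1+2\theta\lambda_k)\big)\sim c_1\theta^{\frac1{1-\alpha}},\qquad c_1=\frac{(2c_\alpha)^{1/(1-\alpha)}}{2\sin\frac{\pi\alpha}{1-\alpha}} .$$
Hence $\sup_{\theta>0}(\theta x-\mathcal L(\theta))\sim c_*x^{1/\alpha}$ as $x\to\infty$, with $c_*=\alpha\,((1-\alpha)/c_1)^{(1-\alpha)/\alpha}$. The next lemma is a one-sided comparison of $F_n$ with $R_n$ which holds for shifts of any size.

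\begin{lemma}\label{block}
Let $\eps>0$ and $E=[0,n]$. For large $n$, with probability at least $1-1/n$, for all $g$,
$$T_gS_n\ge\min\{p_1T_gJ_2(\1_E),0\}-\eps n^{1-\alpha}(1+w_E(g)^2).$$
\end{lemma}
\begin{proof}
By Markov's inequality, we may assume that the finitely many variables $\Theta$ used below are smaller than any prescribed power of $n$. Write $\bar m=m_E(g)$ and $\bar w=w_E(g)$. Since $T_gS_n\ge-n$, we may suppose that $\bar w^2\le n^\alpha/\eps$. By (K3), we may replace $g$ with $\bar m\iota_E+g_E$. Its norm is at most $r=C(|\bar m|n^{\alpha/2}+\bar w)$.

By (\ref{hyp}) and Lemma \ref{cov}, there is $\eta_0>0$ such that $T_gU_n\to0$ uniformly for $r\le n^{\eta_0}$. This settles such $r$.

Let $r>n^{\eta_0}$. We claim that $\|P\|_2\|\rho\|_2\le\Theta n^{1-\eta}\Pi(\mu)$. For $\mu\le1$ this follows from (\ref{Prho}). For $\mu\ge1$, note that $\|w\|_2\le\bar w\le Cn^{\alpha/2}$ and $\|m\|_\infty\le|\bar m|+C\bar w$. Lemma \ref{cell} then gives $\|\rho\|_2\le\Theta n^{1/2-\eta}\mu^{q-1}$, and the claim follows because $q-1\le\bar q$. Now drop $\|\rho\|_2^2\ge0$, and use (\ref{mean}) and Jensen's inequality:
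$$T_gS_n\ge n\Pi(\bar m)-n^{1-\eta}\Pi(\mu).$$
Since $\Pi(\mu)\le C_\eps(\Pi(\bar m)+\bar w^2n^{-\alpha})$, the right-hand side is at least $-\eps n^{1-\alpha}\bar w^2$ for large $n$.
\end{proof}

\begin{prop}\label{mod}
If $x=x_n\to\infty$ and $x=o(n^\alpha)$, then
$$-\log\P(F_n<-x)\sim c_*x^{1/\alpha}\sim-\log\P(R<-x).$$
\end{prop}
\begin{proof}
The statement for $R$ is obtained by taking $U_n=0$ below. Fix $\delta\in(0,1)$.

\smallskip\noindent{\em Upper bound on the probability.} Cut $[0,n]$ into $k=\lceil\delta x^{1/\alpha}\rceil$ intervals $E$ with integer endpoints and lengths of order $n/k$. These lengths tend to infinity. Apply Lemma \ref{block} on each interval, and take $\|g\|^2\le r^2=4c_*x^{1/\alpha}$. By (K2), the errors add up to at most
$$C\eps(n/k)^{1-\alpha}(k+r^2)\le C_\delta\,\eps\,n^{1-\alpha}x .$$
On an interval where the lemma fails, we lose at most its length. The total length of such intervals has mean at most $k=o(n^{1-\alpha}x)$. Choose $\eps$ small. By Lemma \ref{iso}(a), outside an event of probability at most $e^{-2c_*x^{1/\alpha}}$,
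$$F_n\ge\min_{E'}n^{\alpha-1}J_2(\1_{E'})-\delta x ,$$
where $E'$ runs over the $2^k$ unions of our intervals. As an operator, the kernel of $n^{\alpha-1}J_2(\1_{E'})$ lies between $0$ and the kernel $\mathcal K$ of $R_n$. Its eigenvalues are therefore at most the $\lambda_j$, and its log-Laplace transform at $-\theta$ is at most $\mathcal L(\theta)$. Chernoff's bound gives
$$\P(F_n<-x)\le e^{-2c_*x^{1/\alpha}}+2^k\exp\big(-(c_*+o(1))((1-\delta)x)^{1/\alpha}\big).$$
Now let $\delta\to0$.

\smallskip\noindent{\em Lower bound on the probability.} Choose $\theta$ with $\mathcal L'(\theta)=(1+\delta)x$. By convexity, $\theta\asymp x^{(1-\alpha)/\alpha}$. Let $\P_\theta=e^{-\theta R_n-\mathcal L(\theta)}\P$. Under $\P_\theta$, the variable $R_n$ has mean $-(1+\delta)x$ and bounded variance. We shall prove that
\begin{equation}\label{tilt}
\E_\theta U_n^2=o(x^2).
\end{equation}
It follows that $\P(F_n<-x)\ge\frac12\exp(\mathcal L(\theta)-\theta(1+2\delta)x)$ for large $n$. Letting $\delta\to0$ gives the result.

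Under $\P_\theta$, the noise is centered Gaussian with covariance $\mathrm{Id}-\Delta$, where
$$\Delta=2\theta\mathcal K(\mathrm{Id}+2\theta\mathcal K)^{-1}=\sum_k\delta_k\,g_{n,k}\otimes g_{n,k}$$
is a Hilbert--Schmidt operator. We have $\langle g,\Delta g\rangle=\min_{g'}(\|g-g'\|^2+2\theta\langle g',\mathcal Kg'\rangle)$ and $\langle g',\mathcal Kg'\rangle\le n^{\alpha-1}\|Kg'\|^2$. Taking for $g'$ a high-frequency part of $g$, we get
$$\langle g,\Delta g\rangle\le C\int|\hat g(\omega)|^2\min(1,\theta|n\omega|^{\alpha-1})\,d\omega .$$
Let $\mathbf v(u)=(\delta_k^{1/2}Kg_{n,k}(u))_k$, whose coordinates are continuous, and put $y=xn^{-\alpha}$. Apply the last bound to $g=\int\varphi(u)e_u\,du$, with $\varphi$ approaching a Dirac mass or a difference of two Dirac masses. By Fatou's lemma, for $|u-u'|\le1$,
\begin{equation}\label{vv}
\|\mathbf v(u)\|_{\ell^2}^2\le Cy,\qquad\|\mathbf v(u)-\mathbf v(u')\|_{\ell^2}^2\le C\theta n^{\alpha-1}\le Cy^{(1-\alpha)/\alpha}=o(y).
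\end{equation}

Re-expand the Hermite polynomials with respect to the smaller covariance $\mathrm{Id}-\Delta$. For symmetric $f$, this gives
$$(\E_\theta I_\nu(f)^2)^{1/2}\le C\sum_{0\le j\le\nu/2}\|f\otimes_{2j}\Delta^{\otimes j}\| .$$
We apply this to the components (\ref{form}) of $\sum_i\bar\zeta_{i,0}=p_1n^{1-\alpha}U_n$. Each contraction with $\Delta$ replaces two factors $e_u,e_{u'}$ by the weight $\langle\mathbf v(u),\mathbf v(u')\rangle=O(y)$. For $\nu\ge4$, since $n^{-\alpha}\le y\to0$, the $j$th term is at most
$$Cy^j\big(n^{1-(\nu/2-j)\alpha}+\sqrt n\log n\big)\le C\big(ny^2+\sqrt n\log n\big)=o(ny).$$
For $\nu=2$, the measure $\vartheta$ has mass zero. So the term $j=0$ is $O(\sqrt n)$. The term $j=1$ is $o(ny)$, because by (\ref{vv}) the weight oscillates by $o(y)$ on each $E_i^2$. As $ny=n^{1-\alpha}x$, this proves (\ref{tilt}).
\end{proof}

\subsection{Fixed levels}

Put $\Sigma_n=\sum_{i<n}d_i^2$ and $\sigma_i=J_1(\1_{E_i})$. Because of the long memory, the usual subadditivity argument does not apply directly. We shall glue optimal drifts instead. For this we must first exclude very large low frequencies.

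\begin{lemma}\label{low}
For all $\delta,A>0$ and large $n$,
$$\P\Big(\Sigma_n<2n,\ \sum_{i<n}\sigma_i^2>\delta n^{2-\alpha}\Big)\le e^{-An}.$$
\end{lemma}
\begin{proof}
Let $\eps=1/(10(q+1))$. With probability tending to $1$, we have $\sum_i\sigma_i^2\le n^{3/2}$ and $\max_iY_i\le n^\eps$. On this event, let $\|g\|^2\le4An$, and suppose that $T_g\Sigma_n<2n$ and $\sum_i(\sigma_i+m_i)^2>\delta n^{2-\alpha}$.

Then $|m|_2^2\ge\delta n^{1-\alpha}/2$, while $|m|_{2/\alpha}^2\le Cn^{1-\alpha}$. By H\"older's inequality, at least $2cn$ indices satisfy $|m_i|\ge n^{1/4}$, for some $c=c(\delta,A)>0$. All but $o(n)$ of them also satisfy $w_i\le n^\eps$ and $|T_gd_i|\le n^\eps$. For such an index, (\ref{loc}) reads
$$T_gd_i=m_i^q\int\Psi+q\,m_i^{q-1}\,T_{g_{E_i}}\chi_i+O(n^{1/10}|m_i|^{q-2}),\qquad|T_{g_{E_i}}\chi_i|\le Cn^{1/10}.$$
This is impossible if $Q=1$. If $Q\ge2$, then $T_{g_{E_i}}\chi_i=T_g\chi_i$, and we obtain $|T_g\chi_i|\le n^{-1/8}$.

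By Lemma \ref{iso}(a), outside an event of probability at most $e^{-2An}$, the event of the lemma forces $|\chi_i|\le n^{-1/8}$ for at least $cn$ indices. Now $\chi_i$ is $\mathcal F_{i+1}$-measurable. Given $\mathcal F_i$, it is Gaussian with a fixed variance, which is positive because fractional integration on $[0,1]$ is injective. So the last event has probability at most $2^n(Cn^{-1/8})^{cn}$.
\end{proof}

\begin{theorem}\label{lower}
Let $X$ be a Hermite process of order $q\ge2$. There is a convex increasing function $\mathcal I:(0,1)\to(0,\infty)$ such that
$$-\log\P(V_n<-y_n)\sim n\,\mathcal I(y_n)$$
for every sequence with $n^\alpha y_n\to\infty$ and $\limsup y_n<1$. Moreover, $\mathcal I(y)\sim c_*(y/p_1)^{1/\alpha}$ as $y\to0$.
\end{theorem}
\begin{proof}
For $v>0$, let $\underline{\mathcal J}(v)$ and $\overline{\mathcal J}(v)$ be the lower and upper limits of $-n^{-1}\log\P(\Sigma_n<vn)$. Both are nonincreasing in $v$.

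\smallskip\noindent{\em Step 1: gluing.} Take a drift $\xi$ and integers $0\le i_1<i_2\le\ell$. Put $\partial_k=\E\int_0^\ell K\xi(u)^2|u-k|^{\alpha-1}du$, which is finite by (K1). We claim that
\begin{equation}\label{glue}
\overline{\mathcal J}(v)\le\frac{\E\|\xi\|^2+C(\partial_{i_1}+\partial_{i_2})}{2\ell}\qquad\mbox{whenever}\qquad v>\frac{\E\,T_\xi\Sigma_\ell+\ell-(i_2-i_1)}\ell .
\end{equation}
Let $\xi_j$ be the drift obtained from $\xi$ by translating both time and noise by $j\ell$. Put
$$h=\sum_{0\le j<\lceil n/\ell\rceil}\1_{[j\ell+i_1,\,j\ell+i_2]}\,K\xi_j .$$
Consider the double integral in (K2) for $h$. The pairs $(u,u')$ lying in the $j$th interval contribute at most $\|\xi_j\|^2$. For all other pairs, use $|h(u)-h(u')|^2\le2h(u)^2+2h(u')^2$. Thus $h=K\tilde\xi$, with
$$\E\|\tilde\xi\|^2\le\lceil n/\ell\rceil\big(\E\|\xi\|^2+C(\partial_{i_1}+\partial_{i_2})\big).$$
The process $\tilde\xi$ is adapted, because both $K$ and its inverse are causal.

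If $E_i$ lies in the $j$th interval, then $T_{\tilde\xi}d_i=T_{\xi_j}d_i$. If it lies in none of them, then $T_{\tilde\xi}d_i=d_i$. So the sums of $(T_{\tilde\xi}d_i)^2$ over successive blocks of length $\ell$ are terms of a stationary ergodic sequence, whose mean is less than $v\ell$. Hence $\P(T_{\tilde\xi}\Sigma_n\ge vn)\to0$. Apply (\ref{BD}) to the functional $\theta n\1_{\{\Sigma_n\ge vn\}}$, with $\theta$ a large constant. This gives (\ref{glue}).

We may also use one choice of $(\xi,\ell,i_1,i_2)$ on the first half of $[0,n]$ and another on the second half. Then (\ref{glue}) holds with each of its two fractions replaced by the average of its two values.

\smallskip\noindent{\em Step 2: finiteness.} The support of the law of $d_0$ is an interval \cite[Proposition 2.1.7]{Nu}. It contains $0$, since $d_0$ is centered. So $-\log\E e^{-\theta d_0^2}=o(\theta)$ as $\theta\to\infty$. By (\ref{BD}), for each $v>0$ there is a drift with $\E\,T_\xi d_0^2<v$. Then (\ref{glue}) with $\ell=1$ gives $\overline{\mathcal J}(v)<\infty$.

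\smallskip\noindent{\em Step 3: existence of the limit.} Let $0<v<2$ and $\eps\in(0,1/2)$. By Lemma \ref{low} and Step 2, there are arbitrarily large $\ell$ such that
$$\P\Big(\Sigma_\ell<v\ell,\ \sum_{i<\ell}\sigma_i^2\le\eps^2\ell^{2-\alpha}\Big)\ge e^{-\ell(\underline{\mathcal J}(v)+\eps)} .$$
Apply (\ref{BD}) to the functional $\ell^2\big[(\Sigma_\ell-v\ell)_++(\sum_i\sigma_i^2-\eps^2\ell^{2-\alpha})_+\big]$. For large $\ell$, we obtain a drift with
$$\E\|\xi\|^2\le2\ell(\underline{\mathcal J}(v)+2\eps),\qquad\E\,T_\xi\Sigma_\ell\le v\ell+1,\qquad\E\sum_{i<\ell}m_i(\xi)^2\le3\eps^2\ell^{2-\alpha}.$$
By (K1) and (K3), the contribution of $E_i$ to $\partial_k$ is at most $C(1+|i-k|)^{\alpha-1}\E(m_i^2+w_i^2)$. Therefore
$$\sum_{k=0}^\ell\partial_k\le C\ell^\alpha\,\E\sum_{i<\ell}(m_i^2+w_i^2)\le C\eps^2\ell^2$$
for large $\ell$. We can thus choose $i_1\le\eps\ell$ and $i_2\ge(1-\eps)\ell$ with $\partial_{i_1}+\partial_{i_2}\le C\eps\ell$.

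Do this for two levels $v_1,v_2\in(0,2)$, use Step 1, and let $\eps\to0$. Writing $\mathcal J(v)$ for the right limit of $\overline{\mathcal J}$ at $v$, we get
$$\mathcal J\Big(\frac{v_1+v_2}2\Big)\le\frac{\underline{\mathcal J}(v_1)+\underline{\mathcal J}(v_2)}2 .$$
In particular, $\mathcal J(v)\le\underline{\mathcal J}(v)\le\overline{\mathcal J}(v)\le\mathcal J(v')$ for $v'<v$. By right continuity, $\mathcal J$ is midpoint convex. Being finite and monotone, it is convex and continuous on $(0,2)$. Hence $\underline{\mathcal J}=\overline{\mathcal J}=\mathcal J$.

\smallskip\noindent{\em Step 4: conclusion.} Put $\mathcal I(y)=\mathcal J(1-y)$. Given $y_k\to0$, apply Proposition \ref{mod} along a sequence $n_k$ that grows fast enough. This gives $\mathcal I(y)\sim c_*(y/p_1)^{1/\alpha}$, so $\mathcal I$ is positive and increasing. For the uniform statement, we may assume that $y_n\to y\in[0,1)$. If $y=0$, use Proposition \ref{mod}. If $y>0$, use Step 3 and monotonicity.
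\end{proof}

\section{Application to the estimation of $H$}\label{appl}

Let $X$ be a Rosenblatt process, so that $\alpha=1-H$, and let $Q\ge2$. We use the scales $a,2a,\dots,\ell a$, with $\ell\ge2$. For simplicity we take $N=na$ with $n$ a multiple of $\ell!$. The estimator of \cite{BT} regresses the logarithm of the mean of $d(ja,i)^2$ on $\log j$. Its error is
$$\widehat H_N-H=\frac12\sum_{j=1}^\ell\omega_j\log(1+V_N(ja)),$$
where the least squares weights $\omega_j$ increase with $j$ and satisfy $\sum\omega_j=0$ and $\sum\omega_j\log j=1$. Put
$$\beta(y)=\frac12\sum_{j=1}^\ell\omega_j\log(1+j^\alpha y).$$
We have $\beta'>0$, because $j^\alpha/(1+j^\alpha y)$ increases with $j$. So $\beta$ maps $[0,\infty)$ onto $[0,(1-H)/2)$.

\begin{prop}
Let $\eps_0<(1-H)/2$. Uniformly in $\eps\in[0,\eps_0]$,
$$\P(\widehat H_N-H>\eps)\sim\P\big(R>n^{1-H}\beta^{-1}(\eps)/p_1\big).$$
For fixed $\eps>0$, both $\P(\widehat H_N<H-\eps)$ and $\P(\widehat H_N>(1+H)/2)$ are $O(e^{-An^{1-H}})$ for every $A$.
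\end{prop}
\begin{proof}
Take $a=1$. By scaling, $V_N(j)=p_1j^\alpha n^{-\alpha}(R_n+U^{(j)})$, where $U^{(j)}$ is the variable $U_{n/j}$ built on the rescaled noise. The variables $R_n$ and $Z$ are the same at all scales. Let $U^*=\max_j|U^{(j)}|$.

Fix $A$. We use the right tail of $R$, the bound $\mathcal L(\theta)\le C\theta^2$, and Proposition \ref{rem} with $t=0$ together with Lemma \ref{iso}(a). They give a constant $A'$ such that, for every small $c>0$, outside an event of probability $O(e^{-An^\alpha})$,
$$-c\le p_1n^{-\alpha}R_n\le A',\qquad U^*\le cn^\alpha .$$
There we have $|\widehat H_N-H-\beta(p_1n^{-\alpha}R_n)|\le Cn^{-\alpha}U^*$, with $C$ independent of $c$. This proves the second assertion.

Put $x=n^\alpha\beta^{-1}(\eps)/p_1$. The derivative $\beta'$ is bounded below on compact intervals. So, up to the exceptional event, $\{\widehat H_N-H>\eps\}$ lies between the two events $\{R_n\mp C'U^*>x\}$. For large $A$, the exceptional probability is $o(\P(R>x))$. Since $x=o(\sqrt n)$, the variables $\mp C'U^*$ have the properties (i) and (ii) from the proof of Theorem \ref{cramer}, with limit $U=0$. That proof shows that both events have probability $(1+o(1))\P(R>x)$.
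\end{proof}

\end{document}
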